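# A short proof of the conditional eighth moment formula for the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Shen and Wong proved that the Riemann hypothesis and a quaternary additive divisor conjecture imply the expected asymptotic formula for the eighth moment of $\zeta(\frac12+it)$. We give a much shorter proof. It includes a short proof of the required shifted moment bound, and the constant $24024$ is computed by hand.

## 1. Introduction

### 1.1. The theorem

Write $\tau=\tau_4$, so that $\zeta(s)^4=\sum\tau(n)n^{-s}$. Let $c_q(r)=\sum_{d\mid(q,r)}d\,\mu(q/d)$ be the Ramanujan sum, and put
$$a_4=\prod_p\Big(1-\frac1p\Big)^{16}\sum_{j\ge0}\frac{\tau(p^j)^2}{p^j}.$$
Define multiplicative functions of $q$ by
$$g(z,q)=\prod_{p^j\|q}(1-p^{-z})^4\sum_{l\ge0}\frac{\tau(p^{j+l})}{p^{lz}},\qquad G(z,q)=\sum_{d\mid q}\frac{\mu(d)d^z}{\varphi(d)}\sum_{e\mid d}\frac{\mu(e)}{e^z}\,g\Big(z,\frac{qe}d\Big).$$
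The following is Conjecture 1 of [NSW1].

**Conjecture AD.** There is $C>0$ with the following property. Let $\varepsilon,\varepsilon'>0$ and $P>1$, let $X$ be large, and let $Y\asymp X$. Let $f$ be smooth and supported in $[X,2X]\times[Y,2Y]$, with $x^jy^lf^{(j,l)}(x,y)\ll_{j,l}P^{j+l}$. Then, uniformly for $1\le|r|\ll X^{1-\varepsilon'}$,
$$\begin{aligned}\sum_{m-n=r}\tau(m)\tau(n)f(m,n)={}&\frac1{(2\pi i)^2}\oint\!\!\oint\zeta(z_1)^4\zeta(z_2)^4\sum_{q\ge1}\frac{c_q(r)G(z_1,q)G(z_2,q)}{q^{z_1+z_2}}\\&\times\int f(x,x-r)x^{z_1-1}(x-r)^{z_2-1}\,dx\,dz_2\,dz_1+O(P^CX^{1/2+\varepsilon}).\end{aligned}$$
The contours are circles about $1$ of radii less than $\frac1{10}$. As in [NSW1], the implied constant depends on $f$ only through the constants in the derivative bounds.

**Theorem** (Ng–Shen–Wong). *Assume the Riemann hypothesis (RH) and Conjecture AD. Then, as $T\to\infty$,*
$$\int_0^T|\zeta(\tfrac12+it)|^8\,dt\sim\frac{24024\,a_4}{16!}\,T(\log T)^{16}.$$

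### 1.2. Previous work

Conrey and Gonek [CG] derived this formula heuristically from divisor correlations, and Keating and Snaith [KS] predicted it from random matrix theory. Ivić [Iv] deduced the bound $O(T^{1+\varepsilon})$ from an additive divisor conjecture. Harper [Ha], refining Soundararajan [So], proved the bound $O(T\log^{16}T)$ on RH. Hamieh and Ng [HN] evaluated mean squares of divisor polynomials of length up to $T^{2-\varepsilon}$ under a shifted additive divisor conjecture.

The only earlier proof of the Theorem that I know is that of [NSW1], which occupies 63 journal pages. It imports a sharp shifted moment bound from the companion paper [NSW2]; Curran [Cu] later strengthened that bound. As presented in the arXiv version, the proof uses an approximate functional equation and dyadic partitions that are inserted and later removed. It then estimates derivatives of ratios of Gamma functions and computes the residues with Maple.

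### 1.3. What is new

The statement is unchanged, and the contribution is the proof. As in [NSW1], following an idea of Soundararajan and Young [SY], Conjecture AD handles integers below $T^{2-\varepsilon}$ and a shifted moment controls the rest. There are three simplifications.

1. **One scale at a time.** We write the moment as the integral of a bounded density over the scales $T^\alpha$, $0<\alpha<2$. By bounded convergence it suffices to treat a fixed $\alpha$. There the phase $\log(m/n)$ can be linearised trivially, as in [GG]. No dyadic decomposition of the divisor sums is needed, and no ratios of Gamma functions appear. Conjecture AD is used only with $P=2$, $Y=X$ and $|r|\le X^{1/2}$. The density is modelled on the functions $\gamma_k$ of [KRRR]; see also [BC].

2. **A short proof of the shifted moment bound.** We keep Harper's decomposition according to the first large Dirichlet polynomial, but apply it to telescoping differences of Soundararajan's majorant. Every mean square is then bounded by one coefficientwise majorisation and the Lebedev–Milin inequality. This removes the combinatorial moment expansions, the separate treatment of prime squares, and the need for a preliminary moment bound.

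3. **A main term that can be computed by hand.** We use the Euler product familiar from [CG], but pass to the limit before taking residues. The constant becomes one Taylor coefficient of a rational function, which is a sum of four integers.

### 1.4. Quoted results

Throughout, $T$ is large and $L=\log T$. We use textbook facts: the divisor bound, Mertens' estimates, the functional equation, the polynomial growth of $\zeta$ in vertical strips, and
$$\zeta(s)=\frac1{s-1}+O(|s|)\qquad(\Re s\ge\tfrac12).\tag{1}$$
We quote only two other results. No moment estimate for $\zeta$ is assumed.

*The mean value theorem* [MV]. For any complex numbers $a_n$,
$$\int_0^{3T}\Big|\sum_{n\le T}a_nn^{-it}\Big|^2dt\ll T\sum_{n\le T}|a_n|^2.\tag{2}$$

*Soundararajan's pointwise inequality* ([So, Proposition], with $\lambda=1$). Put $\phi(u)=e^{-u}\max(1-u,0)$. On RH, for $T/4\le t\le4T$ and $2\le x\le T$,
$$\log|\zeta(\tfrac12+it)|\le\Re\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}\log n}\,\phi\Big(\frac{\log n}{\log x}\Big)+\frac L{\log x}+O(1).\tag{3}$$
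This is our only use of RH.

## 2. Three propositions and the proof of the Theorem

Fix a smooth $W\ge0$ supported in $[\frac12,3]$ with $\int W=1$. Fix a smooth $V\ge0$ supported in $[\frac54,\frac74]$ with $\int V(x)\,dx/x=1$. Implied constants may depend on $W$ and $V$. Put
$$\langle f\rangle=\frac1T\int f(t)\,W(t/T)\,dt,\qquad k(\xi)=\int W(t)\cos(t\xi)\,dt.$$
The function $k$ is even and Schwartz, and $k(0)=1$. Since $W(0)=0$, Fourier inversion gives $\int_0^\infty k=0$.

Define
$$F_t(s)=\zeta\big(\tfrac{1+s}2+it\big)^4\,\zeta\big(\tfrac{1+s}2-it\big)^4,\qquad K(h)=\big\langle|F_t(ih)|\big\rangle\quad(h\in\mathbb R).$$
Note that
$$|F_t(ih)|=\big|\zeta\big(\tfrac12+i(t+\tfrac h2)\big)\,\zeta\big(\tfrac12+i(t-\tfrac h2)\big)\big|^4$$
is even in $h$, and that $K(0)$ is the smoothed eighth moment. The density at scale $X>0$ is the finite sum
$$R(X)=\sum_{m,n\ge1}\frac{\tau(m)\tau(n)}{\sqrt{mn}}\,V\Big(\frac{\sqrt{mn}}X\Big)\,k\Big(T\log\frac mn\Big).\tag{4}$$
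Finally, let $[a^3b^3]$ denote the coefficient of $a^3b^3$ in a Taylor series at the origin, and put
$$U(a,b)=\frac{(1-a)^4(1-b)^4}{(1-a-b)^2}.$$

**Proposition 1.** *On RH, $K(h)\ll L^8\,|\zeta(1+1/L+ih)|^8$ uniformly for $|h|\le T/2$.*

This statement is known [NSW2, Cu]. We prove it in Section 3.

**Proposition 2.** *On RH, $R(X)\ll L^{15}$ uniformly for $0<X\le T^2$, and*
$$K(0)=2L\int_0^2R(T^\alpha)\,d\alpha+O(L^{15}).$$

**Proposition 3.** *On Conjecture AD, for each fixed $\alpha\in(0,1)\cup(1,2)$,*
$$\lim_{T\to\infty}\frac{R(T^\alpha)}{L^{15}}=\frac{a_4}{15!}\Big(\alpha^{15}-\mathbf 1_{\alpha>1}\,[a^3b^3]\,(\alpha-1+a+b)^{15}\,U(a,b)\Big).$$

*Proof of the Theorem.* Propositions 2 and 3 and bounded convergence give
$$\lim_{T\to\infty}\frac{K(0)}{L^{16}}=\frac{2a_4}{16!}\Big(2^{16}-[a^3b^3]\,(1+a+b)^{16}\,U(a,b)\Big).$$
The endpoint $\alpha=1$ contributes nothing, because $(a+b)^{16}U$ has no terms of degree $6$.

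Put $\sigma=a+b$. Since $(1-a)(1-b)=1-\sigma+ab$, we have $U=\sum_j\binom4j(ab)^j(1-\sigma)^{2-j}$. The required coefficient is therefore
$$\begin{aligned}&\sum_{j=0}^3\binom4j\binom{6-2j}{3-j}\,[\sigma^{6-2j}]\,(1-\sigma)^{2-j}(1+\sigma)^{16}\\&\qquad=20\,(8008-2\cdot4368+1820)+24\,(1820-560)+12\cdot120+4\\&\qquad=21840+30240+1440+4=53524.\end{aligned}$$
As $2(65536-53524)=24024$, we get $K(0)\sim cL^{16}$ with $c=24024\,a_4/16!$.

This holds for every admissible $W$. Approximating $\mathbf 1_{[1,2]}$ from above and below by multiples of such weights gives $\int_T^{2T}|\zeta(\frac12+it)|^8dt\sim cTL^{16}$. Summing over the intervals $[T/2^j,T/2^{j-1}]$ proves the Theorem. ∎

## 3. Proof of Proposition 1

For a formal Dirichlet series $f=\sum f_nn^{-it}$, put $\|f\|^2=\sum|f_n|^2$ and $f^*=\sum|f_n|n^{-it}$. Write $f\preceq\tilde f$ if $|f_n|\le\tilde f_n$ for all $n$. This relation is preserved by sums and products, and it implies $\|f\|\le\|\tilde f\|$.

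The next lemma is the first Lebedev–Milin inequality [Du, Chapter 5], applied prime by prime.

**Lemma 4.** *Let $f$ be a Dirichlet polynomial supported on prime powers $p^\nu$, $\nu\ge1$, and put $N(f)=\sum\nu|f_{p^\nu}|^2$. Then $\|e^f\|^2\le e^{N(f)}$.*

*Proof.* Both sides factor over primes, so fix $p$ and put $c_\nu=f_{p^\nu}$. Write
$$\exp\Big(\sum_\nu c_\nu z^\nu\Big)=\sum_n\beta_nz^n,\qquad\exp\Big(\sum_\nu\nu|c_\nu|^2z^\nu\Big)=\sum_n\gamma_nz^n.$$
Differentiating gives $n\beta_n=\sum_{\nu=1}^n\nu c_\nu\beta_{n-\nu}$ and $n\gamma_n=\sum_{\nu=1}^n\nu^2|c_\nu|^2\gamma_{n-\nu}$. By Cauchy–Schwarz, $n|\beta_n|^2\le\sum_{\nu=1}^n\nu^2|c_\nu|^2|\beta_{n-\nu}|^2$. Hence $|\beta_n|^2\le\gamma_n$ by induction. Now sum over $n$. ∎

**Step 1: telescoping.** For $n=p^\nu$ put $b_n=4\cos(\frac h2\log n)/(\nu\sqrt n)$, and put $b_n=0$ for other $n$. For $j\ge0$ let
$$x_j=2^{2^j},\qquad\lambda_j=\frac L{\log x_j},\qquad S_j(t)=\sum_nb_n\,\phi\Big(\frac{\log n}{\log x_j}\Big)n^{-it}.$$
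Let $J$ be the largest index with $\lambda_J\ge10^5$, so that $\lambda_J\ll1$. Applying (3) at $t\pm h/2$ gives
$$|F_t(ih)|\ll e^{8\lambda_j}\,|e^{S_j(t)}|^2\qquad(T/2\le t\le3T,\ \ 0\le j\le J).\tag{5}$$
Put $Q_j=S_j-S_{j-1}$. Since $S_0=0$, we have $S_j=Q_1+\dots+Q_j$.

**Step 2: a pointwise bound by polynomials of length at most $T$.** Let $E_\ell(z)=\sum_{0\le n\le\ell}z^n/n!$. For $|z|\le\ell/10$,
$$|1-e^{-z}E_\ell(z)|\le e^{|z|}\sum_{n>\ell}\frac{|z|^n}{n!}\le e^{|z|-\ell+e|z|}\le e^{-\ell/2}.\tag{6}$$
For $1\le j\le J$ put
$$\ell_j=\lambda_j^{3/4},\qquad m_j=\lfloor\lambda_j/2\rfloor,\qquad\Pi_j=\prod_{l=1}^jE_{\ell_l}(Q_l),\qquad\Pi_0=1.$$
We have $\sum_{l\le J}\lambda_l^{-1/4}\le10^{-5/4}/(1-2^{-1/4})<\frac12$. So $\Pi_j$ has length at most $\prod_lx_l^{\ell_l}\le T^{1/2}$. Also $Q_j^{m_j}$ has length at most $T^{1/2}$.

If $|Q_l(t)|\le\ell_l/10$ for all $l\le j$, then (6) gives $|e^{S_j(t)}|\ll|\Pi_j(t)|$, because $\prod_{l\le J}(1-e^{-\ell_l/2})\gg1$. If this condition holds for all $l\le J$, use (5) with index $J$. If it first fails at $l=j$, use (5) with index $j-1$ and multiply by $|10Q_j(t)/\ell_j|^{2m_j}\ge1$. In every case,
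$$|F_t(ih)|\ll|\Pi_J(t)|^2+\sum_{j=1}^Je^{16\lambda_j}\Big(\frac{10}{\ell_j}\Big)^{2m_j}\big|\Pi_{j-1}(t)\,Q_j(t)^{m_j}\big|^2.\tag{7}$$

**Step 3: majorisation.** The $n$th coefficient of $Q_j$ is $b_n(\phi(u)-\phi(2u))$, where $u=\log n/\log x_j$. It vanishes for $u>1$. As $\phi$ is non-increasing and $2$-Lipschitz on $[0,\infty)$,
$$0\le\phi(u)-\phi(2u)\le2u.\tag{8}$$
Put $B=\sum_{n\le T}|b_n|n^{-it}$. The lower bound in (8) shows that $Q_1^*+\dots+Q_j^*=S_j^*\preceq B$. Hence, for each integer $m\ge1$,
$$\Pi_j\preceq e^B,\qquad\Pi_{j-1}Q_j^m\preceq m!\,m^{-m/2}\exp\big(B+\sqrt m\,Q_j^*\big).$$
Now use the upper bound in (8), together with $(1+2\sqrt m\,u)^2\le1+8mu$ for $0\le u\le1$. This gives
$$N(B+\sqrt m\,Q_j^*)\le N(B)+\frac{128\,m}{\log x_j}\sum_{n\le x_j}\frac{\Lambda(n)}n=N(B)+O(m).$$
By Lemma 4 and $m!\le m^m$,
$$\|\Pi_J\|^2\le e^{N(B)},\qquad\|\Pi_{j-1}Q_j^m\|^2\le m^me^{O(m)}e^{N(B)}.$$

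Average (7) using (2). Since $\lambda_j\le3m_j$ and $\ell_j\ge m_j^{3/4}$, we obtain
$$K(h)\ll e^{N(B)}\Big(1+\sum_{j=1}^Je^{O(m_j)}m_j^{-m_j/2}\Big)\ll e^{N(B)}.$$
The last step holds because the $m_j$ are distinct positive integers. Finally,
$$N(B)=\sum_{p^\nu\le T}\frac{8+8\cos(h\log p^\nu)}{\nu p^\nu}=8\log L+8\log|\zeta(1+1/L+ih)|+O(1).$$
Here we used Mertens' estimates, which show in particular that $\sum_{p\le T}(1-p^{-1/L})/p$ and $\sum_{p>T}p^{-1-1/L}$ are bounded. ∎

## 4. Proof of Proposition 2

For $|h|\le T/2$, Proposition 1 and (1) give $K(h)\ll L^8(\min(L,1/|h|)+|h|)^8$. For $|h|>T/2$, (1) alone gives $K(h)\ll|h|^8$. Thus
$$\int_{\mathbb R}\frac{K(h)}{(1+|h|)^{10}}\,dh\ll L^{15}.\tag{9}$$

The Mellin transform $\widetilde V(s)=\int V(x)x^{s-1}dx$ is entire, decays faster than any power in vertical strips, and has $\widetilde V(0)=1$. Expanding $F_t$ as a Dirichlet series and using the symmetry between $m$ and $n$ gives
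$$R(X)=\Big\langle\frac1{2\pi i}\int_{(2)}F_t(s)\widetilde V(s)X^s\,ds\Big\rangle.\tag{10}$$
Move the contour to $\Re s=0$. For $t\asymp T$ and $X\le T^2$, the poles at $s=1\pm2it$ contribute $O(1)$. Indeed, on circles of radius $\frac12$ about them $F_t(s)X^s\ll T^{O(1)}$, while $\widetilde V(s)$ is smaller than any power of $T$. So (9) gives $R(X)\ll L^{15}$.

Next integrate (10) against $dX/X$ over $(0,T^2]$, which replaces $X^s$ by $T^{2s}/s$. Move the contour as before, indenting it to the right of $0$. We get
$$\int_0^{T^2}R(X)\frac{dX}X=\frac{K(0)}2+\Big\langle\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}F_t(ih)\widetilde V(ih)T^{2ih}\,\frac{dh}h\Big\rangle+O(1).\tag{11}$$

By the functional equation, $\zeta(\frac12+it)=e^{-i\theta(t)}Z(t)$ with $Z$ real and $\theta'(t)=\frac12L+O(1)$ for $t\asymp T$. Since $Z^4\ge0$, for $|h|\le1$ we have
$$F_t(ih)=|F_t(ih)|\,e^{-4i(\theta(t+h/2)-\theta(t-h/2))}=|F_t(ih)|\,T^{-2ih}\,(1+O(|h|)).$$
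Also $\widetilde V(ih)=1+O(|h|)$. On $|h|\le1$ the integrand in (11) is therefore $|F_t(ih)|/h+O(|F_t(ih)|)$. The first term is odd, so its principal value vanishes. On $|h|>1$ we use the decay of $\widetilde V$.

By (9), the middle term on the right of (11) is thus $O(L^{15})$. As $R(X)=0$ for $X<\frac12$, the range $X<1$ contributes $O(L^{15})$ on the left. Substituting $X=T^\alpha$ finishes the proof. ∎

## 5. Proof of Proposition 3

### 5.1. The local factors

Let $|u|\le\frac1{10}$ and $j\ge1$. The definition of $G$ gives
$$G(1+u,p^j)=\frac{g(1+u,p^j)-p^u\,g(1+u,p^{j-1})}{1-1/p}.\tag{12}$$
Since $\tau(p^{j+l})\le\tau(p^j)\tau(p^l)$, we have $g(1+u,p^j)=\tau(p^j)(1+O(p^{|u|-1}))$. Hence
$$G(1+u,p)=4-p^u+O(p^{|u|-1}),\qquad G(1+u,p^j)\ll\tau(p^j)p^{|u|},\qquad G(1+u,q)\ll_\varepsilon q^{|u|+\varepsilon}.\tag{13}$$
Put
$$M_q(y)=\frac1{2\pi i}\oint\zeta(1+u)^4\,G(1+u,q)\,(y/q)^u\,du,$$
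where the contour is any small circle about $0$. For $y\ge1$ and $r\ne0$,
$$|M_q(y)|+y|M_q'(y)|\ll_\varepsilon(qy)^\varepsilon,\qquad\sum_q\frac{|c_q(r)|}{q^{3/2}}\le\zeta(\tfrac32)\sum_{d\mid r}d^{-1/2}\ll_\varepsilon|r|^\varepsilon.\tag{14}$$
The first bound follows from (13) on taking the circle small enough. By (13) and (14), the sum over $q$ in Conjecture AD converges absolutely, and the main term there equals
$$\int f(y+r,y)\sum_q\frac{c_q(r)}{q^2}\,M_q(y+r)M_q(y)\,dy.\tag{15}$$

**Lemma 5.** *For $|u|+|v|<\Re s\le\frac1{100}$, the series*
$$D(u,v,s)=\sum_{q\ge1}\frac{G(1+u,q)\,G(1+v,q)}{q^{1+s+u+v}}\prod_{p\mid q}(1-p^{s-1})$$
*converges absolutely, uniformly in $\Im s$, and*
$$D(u,v,s)=\frac{\zeta(1+s+u+v)^{16}\,\zeta(1+s)}{\zeta(1+s+u)^4\,\zeta(1+s+v)^4}\,A(u,v,s).$$
*The function $A$ is bounded and continuous for $|u|,|v|,|\Re s|\le\frac1{100}$, and $A(0,0,0)=a_4$.*

*Proof.* For $|u|,|v|,|\Re s|\le\frac1{100}$, (13) shows that the Euler factor of $D$ at $p$ is
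$$1+(4p^{-u}-1)(4p^{-v}-1)\,p^{-1-s}+O(p^{-3/2}).$$
Dividing by the Euler factor of the zeta quotient leaves $1+O(p^{-3/2})$. This proves everything except the value of $A(0,0,0)$.

Put $x=1/p$ and $g_j=g(1,p^j)$, so that $g_0=1$. The definition of $g$ and (12) give
$$g_j-xg_{j+1}=(1-x)^4\tau(p^j),\qquad g_{j+1}-g_j=(1-x)\,G(1,p^{j+1}).$$
Multiply the identity
$$(g_j-xg_{j+1})^2-x(g_{j+1}-g_j)^2=(1-x)(g_j^2-xg_{j+1}^2)$$
by $x^j/(1-x)$ and sum over $j\ge0$. The right side telescopes to $1$, so
$$(1-x)^7\sum_{j\ge0}\tau(p^j)^2x^j=1+(1-x)\sum_{j\ge1}G(1,p^j)^2x^j.$$
The right side is the Euler factor of $D$ at the origin. Multiplying it by $(1-x)^9$ gives the factor of $A(0,0,0)$, which therefore equals that of $a_4$. ∎

### 5.2. The diagonal

Fix $\alpha$ and put $X=T^\alpha$. Implied constants may now depend on $\alpha$.

The series $\sum\tau(n)^2n^{-1-s}$ equals $\zeta(1+s)^{16}$ times an Euler product that converges absolutely for $\Re s>-\frac12$ and equals $a_4$ at $s=0$. By Mellin inversion and a shift to $\Re s=-\frac14$, the terms $m=n$ in (4) give
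$$\sum_n\frac{\tau(n)^2}n\,V\Big(\frac nX\Big)=\frac{a_4}{15!}(\alpha L)^{15}+O(L^{14}).\tag{16}$$

### 5.3. Applying the conjecture

Let $\varepsilon>0$ be small in terms of $\alpha$, and put $H=XT^{\varepsilon-1}$. Since $\alpha<2$, we may assume $H\le X^{1/2}$.

In (4) we have $\min(m,n)\le2X$, so $|m-n|>H$ implies $T|\log(m/n)|\gg T^\varepsilon$. Such terms contribute $o(1)$, by the rapid decay of $k$. If $\alpha<1$ we may assume $H<1$, and Proposition 3 follows from (16). From now on let $1<\alpha<2$.

Write $m=n+r$ with $0<|r|\le H$. Only $n\asymp X$ occurs, and then $r/n\ll T^{\varepsilon-1}$. Therefore
$$\frac{V(\sqrt{mn}/X)}{\sqrt{mn}}\,k\Big(T\log\frac mn\Big)=\frac{V(n/X)}n\,k\Big(\frac{Tr}n\Big)+O\Big(\frac{T^{2\varepsilon-1}}X\Big).$$
There are $O(HX)$ terms, so by the divisor bound the total error is $O(XT^{4\varepsilon-2})$.

Fix a smooth $\psi$ supported in $[1,2]$ and equal to $1$ on $[\frac98,\frac{15}8]$. Apply Conjecture AD, with $Y=X$ and $P=2$, to
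$$f(x,y)=\psi\Big(\frac xX\Big)\,\frac Xy\,V\Big(\frac yX\Big)\,k\Big(\frac{Tr}y\Big).$$
The derivative bounds hold uniformly in $r$ and $T$, because each $\xi^jk^{(j)}(\xi)$ is bounded. Also $\psi((y+r)/X)=1$ whenever $V(y/X)\ne0$. After dividing by $X$ and summing over $r$, the error from the conjecture is $O(HX^{\varepsilon-1/2})=O(X^{1/2}T^{3\varepsilon-1})$.

In the main term (15), replace $M_q(y+r)$ by $M_q(y)$. By (14), the total cost is $\ll H^2X^{-1}T^{O(\varepsilon)}=XT^{-2+O(\varepsilon)}$. Then extend the sum to all $r\ne0$, which costs $o(1)$ by (14) and the decay of $k$.

Since $\alpha<2$, all these errors are $o(1)$ when $\varepsilon$ is small enough. Up to $o(1)$, the terms $m\ne n$ in (4) therefore sum to
$$\Omega=\int V\Big(\frac yX\Big)\sum_q\frac{M_q(y)^2}{q^2}\sum_{r\ne0}c_q(r)\,k\Big(\frac{Tr}y\Big)\,\frac{dy}y.$$

### 5.4. The limit of $\Omega/L^{15}$

For $\Re s>0$ put
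$$\Phi(s)=2\zeta(s)\int_0^\infty k(\xi)\xi^{s-1}d\xi=-\frac{2\zeta(s)}s\int_0^\infty k'(\xi)\xi^s\,d\xi.$$
There is no pole at $s=1$, because $\int_0^\infty k=0$. So $s\Phi(s)$ is holomorphic for $\Re s>-1$, and its value at $0$ is $2\zeta(0)k(0)=-1$. By repeated integration by parts, it decays faster than any power in $0\le\Re s\le2$.

For $\Re s>1$ we have $\sum_{r\ge1}c_q(r)r^{-s}=\zeta(s)\,q^{1-s}\prod_{p\mid q}(1-p^{s-1})$. Apply Mellin inversion on $\Re s=2$ and, for each fixed $q$, move the contour to $\Re s=3/L$:
$$\sum_{r\ne0}c_q(r)\,k\Big(\frac{Tr}y\Big)=\frac1{2\pi i}\int_{(3/L)}\Phi(s)\Big(\frac yT\Big)^sq^{1-s}\prod_{p\mid q}(1-p^{s-1})\,ds.$$
Write $M_q(y)^2$ as a double integral over $|u|=|v|=1/L$. By Lemma 5 we may sum over $q$ inside the integrals, which gives
$$\Omega=\int V\Big(\frac yX\Big)\frac1{(2\pi i)^3}\oint\!\!\oint\!\!\int_{(3/L)}\zeta(1+u)^4\zeta(1+v)^4\,y^{u+v}\Big(\frac yT\Big)^s\Phi(s)D(u,v,s)\,ds\,du\,dv\,\frac{dy}y.$$

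For $\Re w\ge1+1/L$ we have $|\zeta'/\zeta(w)|\le\sum\Lambda(n)n^{-1-1/L}\ll L$. So on these contours each zeta value in Lemma 5 has modulus $\asymp|\zeta(1+s)|$. Hence $D\ll|\zeta(1+s)|^9$. By (1) and the decay of $\Phi$,
$$\Phi(s)D(u,v,s)\ll|s|^{-10}.$$

Now replace $(u,v,s,y)$ by $(u/L,v/L,s/L,Xy)$. The contours no longer depend on $T$. After division by $L^{15}$, the integrand is $O(|s|^{-10})$ uniformly in $T$. Dominated convergence and Lemma 5 give $\Omega/L^{15}\to-a_4I$, where
$$I=\frac1{(2\pi i)^3}\oint_{|v|=1}\oint_{|u|=1}\int_{(3)}\frac{e^{\alpha(u+v)+(\alpha-1)s}\,(s+u)^4(s+v)^4}{u^4v^4\,s^2\,(s+u+v)^{16}}\,ds\,du\,dv.$$

Put $z=s+u+v$ and move the $z$-line to $\Re z=3$. No pole is crossed, and the integrand becomes
$$\frac{e^{(\alpha-1)z+u+v}\,(z-u)^4(z-v)^4}{u^4v^4\,(z-u-v)^2\,z^{16}}.$$
As $|z|>2$, the integrals over $u$ and $v$ pick up only the poles at $0$. Substituting $u=za$ and $v=zb$ gives
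$$I=\frac1{2\pi i}\int_{(3)}\frac{e^{(\alpha-1)z}}{z^{16}}\,[a^3b^3]\big(e^{z(a+b)}U(a,b)\big)\,dz.$$
Only the terms $z^j(a+b)^j/j!$ with $j\le6$ in the exponential series contribute. Since $\alpha>1$,
$$\frac1{2\pi i}\int_{(3)}e^{(\alpha-1)z}z^{j-16}\,dz=\frac{(\alpha-1)^{15-j}}{(15-j)!}.$$
The binomial theorem now gives
$$I=\frac1{15!}\,[a^3b^3]\,(\alpha-1+a+b)^{15}\,U(a,b).$$
Together with (16), this proves Proposition 3 and completes the proof of the Theorem. ∎

## References

[BC] S. Bettin and J. B. Conrey, *Averages of long Dirichlet polynomials*, arXiv:2002.09466.

[CG] J. B. Conrey and S. M. Gonek, *High moments of the Riemann zeta-function*, Duke Math. J. 107 (2001), 577–604.

[Cu] M. J. Curran, *Correlations of the Riemann zeta function*, Mathematika 70 (2024); arXiv:2303.10123.

[Du] P. L. Duren, *Univalent Functions*, Springer, 1983.

[GG] D. A. Goldston and S. M. Gonek, *Mean value theorems for long Dirichlet polynomials and tails of Dirichlet series*, Acta Arith. 84 (1998), 155–192.

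[Ha] A. J. Harper, *Sharp conditional bounds for moments of the Riemann zeta function*, arXiv:1305.4618.

[HN] A. Hamieh and N. Ng, *Mean values of long Dirichlet polynomials with higher divisor coefficients*, arXiv:2105.03525.

[Iv] A. Ivić, *The general additive divisor problem and moments of the zeta-function*, in New Trends in Probability and Statistics, Vol. 4, VSP, 1997, 69–89.

[KRRR] J. P. Keating, B. Rodgers, E. Roditty-Gershon and Z. Rudnick, *Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals*, Math. Z. 288 (2018), 167–198.

[KS] J. P. Keating and N. C. Snaith, *Random matrix theory and $\zeta(1/2+it)$*, Comm. Math. Phys. 214 (2000), 57–89.

[MV] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.

[NSW1] N. Ng, Q. Shen and P.-J. Wong, *The eighth moment of the Riemann zeta function*, J. Eur. Math. Soc. 28 (2026), 4175–4237; arXiv:2204.13891.

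[NSW2] N. Ng, Q. Shen and P.-J. Wong, *Shifted moments of the Riemann zeta function*, Canad. J. Math. 76 (2024).

[So] K. Soundararajan, *Moments of the Riemann zeta function*, Ann. of Math. (2) 170 (2009), 981–993.

[SY] K. Soundararajan and M. P. Young, *The second moment of quadratic twists of modular $L$-functions*, J. Eur. Math. Soc. 12 (2010), 1097–1116.
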